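\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\def\G{\Gamma}\def\La{\Lambda}\def\s{\sigma}
\def\lg{\langle}\def\rg{\rangle}
\def\mz{{\mathbb Z}}\def\mf{{\mathbb F}}
\def\Aut{{\rm Aut}}\def\PSL{{\rm PSL}}\def\PGL{{\rm PGL}}\def\SL{{\rm SL}}
\def\cl{{\rm CL}}\def\mcl{{\rm MCL}}
\def\cT{{\mathcal T}}\def\cP{{\mathcal P}}\def\cW{{\mathcal W}}\def\cY{{\mathcal Y}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\ }

\begin{document}

\title{Trivalent vertex-transitive graphs with a large abelian semiregular group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zhang and Zhou classified the trivalent vertex-transitive non-Cayley bi-dihedrants. Such a graph has a cyclic semiregular group of automorphisms with four orbits, inverted by a semiregular involution. We classify the trivalent vertex-transitive non-Cayley graphs having an arbitrary abelian semiregular group with at most five orbits. There are four infinite families and six sporadic graphs. As consequences, we determine the trivalent vertex-transitive non-Cayley tetracirculants, and the trivalent vertex-transitive non-Cayley bi-Cayley graphs over all groups with an abelian subgroup of index two.
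\end{abstract}

\section{Introduction}

A graph is a {\em bi-Cayley graph} over a group $H$ if $H$ acts on it semiregularly with two vertex-orbits, and a {\em bi-dihedrant} if $H$ can be taken dihedral. A graph with a cyclic semiregular group having three, four or five orbits is a {\em tricirculant}, {\em tetracirculant} or {\em pentacirculant}. We abbreviate `vertex-transitive non-Cayley' to {\em VNC}.

Zhou and Feng \cite{ZF} classified the trivalent vertex-transitive bi-Cayley graphs over abelian groups. For three orbits and a cyclic group, the arc-transitive trivalent graphs were found by Kov\'acs et al.\ \cite{KKMW}, and the vertex-transitive ones by Poto\v cnik and Toledo \cite{PT}. Frelih and Kutnar \cite{FK} classified the arc-transitive trivalent tetracirculants and pentacirculants. The work closest to ours is that of Zhang and Zhou \cite{ZZ17,ZZ}, who classified the trivalent VNC bi-dihedrants \cite[Theorem~1.3]{ZZ}. These are tetracirculants with an additional symmetry. We remove the additional symmetry, replace the cyclic group by any abelian group, and allow any number of orbits up to five.

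To state the result we need some graphs. Let $A$ be an additive abelian group and let $E_0,E_1$ be $2$-subsets of $A$. The graph $\Theta(A;E_0,E_1)$ has vertex set $A\times\{+,-\}\times\mz_2$ and adjacencies
\[(x,+,j)\sim(x+e,-,j)\quad(e\in E_j),\qquad (x,\pm,0)\sim(x,\pm,1).\]
Let $R=\mz[t]/(1+t+t^2+t^3)$, and let $x\mapsto\bar x$ be the automorphism of $R$ with $\bar t=t^{-1}$. For an ideal $I$ of finite index in $R$ with $1+t\notin I$, and for $r\geq1$, put
\begin{align*}
\cT(I)&=\Theta(R/I;\{0,1+t\},\{1,1+t+t^2\}),\\
\cW_r&=\Theta(\mz_{48r};\{0,1\},\{24r,12r-1\}).
\end{align*}
The ideals $I$ are listed explicitly in Lemma~\ref{ideals}. For a proper ideal $J$ of odd index in $\mz[i]$, the graph $\cP(J)$ has vertex set $(\mz[i]/J)\times\mz_2$ and adjacencies
\[(x,0)\sim(x\pm1,0),\qquad (x,1)\sim(x\pm i,1),\qquad (x,0)\sim(x,1).\]
The {\em multi-cross ladder graph} $\mcl_{4m,2}$ has vertices $x_j^{a,b}$ $(j\in\mz_{2m}$, $a,b\in\mz_2)$, with $x_{2j}^{a,b}\sim x_{2j+1}^{a,c}$ and $x_{2j+1}^{a,b}\sim x_{2j+2}^{b,a}$. Finally, $\cY_1$ is the Coxeter graph, and $\cY_2,\cY_4,\cY_8$ are its cyclic covers of orders $56,112,224$ constructed in Section~\ref{sec-Y}. These are the four symmetric Y-graphs of \cite{HB}.

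\begin{theorem}\label{main}
A connected trivalent graph is a VNC graph admitting an abelian semiregular group of automorphisms with at most five orbits if and only if it is isomorphic to one of the following:
\begin{enumerate}
\item[$(1)$] $\cT(I)$, where $I\neq\bar I$;
\item[$(2)$] $\cP(J)$, where $J$ has odd index and differs from its complex conjugate $\bar J$;
\item[$(3)$] $\mcl_{4m,2}$, where $m\geq5$ and $\gcd(m,6)=1$;
\item[$(4)$] $\cW_r$, where $r\geq1$;
\item[$(5)$] the dodecahedron, Tutte's $8$-cage, $\cY_1$, $\cY_2$, $\cY_4$ or $\cY_8$.
\end{enumerate}
\end{theorem}

The statement fails for six orbits: the truncated Petersen graph is VNC, has a semiregular $\mz_5$ with six orbits, and is not in the list. Family (2) comes from \cite{ZF}, and families (3) and (4) occur in \cite{ZZ}. For family (1) we also solve the isomorphism problem. Below, F020B (the Desargues graph), F040 and F080 are names from the Foster census \cite{CD}.

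\begin{theorem}\label{iso}
Let $I\neq\bar I$ and $I'\neq\bar{I'}$. Then $\cT(I)\cong\cT(I')$ if and only if $I'\in\{I,\bar I\}$. Moreover, $|\Aut(\cT(I))|=8|R/I|$ unless $\cT(I)$ is {\rm F020B}, {\rm F040} or {\rm F080}.
\end{theorem}

\begin{cor}\label{cor}
Let $\G$ be a connected trivalent VNC graph.
\begin{enumerate}
\item[{\rm(a)}] $\G$ is a bi-Cayley graph over a group with an abelian subgroup of index $2$ if and only if it is the dodecahedron or lies in family $(1)$, $(3)$ or $(4)$. The group can then be taken generalized dihedral.
\item[{\rm(b)}] $\G$ is a tetracirculant if and only if it is the dodecahedron, some $\cY_s$, a graph in family $(3)$ or $(4)$, or a graph $\cT(I)$ in family $(1)$ such that, for $A=R/I$, either $A$ is cyclic or $(1+t)A$ is cyclic of index $2$ in $A$.
\end{enumerate}
\end{cor}

For example, $I=(5,t-2)\cap(q)$, with $q\neq5$ an odd prime, gives $R/I\cong\mz_5\times\mz_q^3$. So family (1) contains infinitely many graphs which are not bi-dihedrants. The dodecahedron is a bi-Cayley graph over $D_{10}$, and should be added to the list in \cite[Theorem~1.3]{ZZ}, whose members are bipartite or have order divisible by $8$. We do not use that theorem.

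\section{Preliminaries}

\subsection{Definitions and notations}

Graphs are finite, simple and connected, and groups act on the right. The dihedral group of order $2m$ is $D_{2m}$. We use without comment that a graph is a Cayley graph exactly when it has a regular group of automorphisms. The quotient of $\G$ by the orbits of $N$ is $\G_N$. Two distinct vertices are {\em twins} if they have the same neighbourhood. The {\em cross ladder graph} $\cl_{4m}$ consists of $2m$ pairs of vertices in cyclic order, consecutive pairs being joined alternately by a perfect matching and by $K_{2,2}$.

\subsection{Some known results}

\begin{prop}[{\cite[Sections~3--5]{ZZ}}]\label{known}
The graph $\cl_{4m}$ is a Cayley graph. The graph $\mcl_{4m,2}$ is vertex-transitive, is a bi-dihedrant for odd $m$, and is non-Cayley if and only if $\gcd(m,6)=1$. Each $\cW_r$ is a VNC bi-dihedrant.
\end{prop}

\begin{prop}\label{at}
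Let $G$ be an arc-transitive group of automorphisms of a trivalent graph $\G$.
\begin{enumerate}
\item[$(1)$] {\rm(Tutte; see \cite{DM})} $G$ is regular on $s$-arcs for some $s\leq5$, and $G_v\cong\mz_3$, $S_3$, $S_3\times\mz_2$, $S_4$ or $S_4\times\mz_2$ accordingly.
\item[$(2)$] {\rm\cite{Lor}} If $N\unlhd G$ has more than two orbits, then $N$ is semiregular, $\G_N$ is trivalent, and $G/N$ acts faithfully and arc-transitively on $\G_N$.
\item[$(3)$] {\rm\cite{CD}} If $\G$ has order $10,14,20,28,30,40,60$ or $80$, then it is one of the following, with the value of $s$ for $\Aut(\G)$ in brackets: the Petersen graph $[3]$, the Heawood graph $[4]$, the dodecahedron $[2]$, {\rm F020B} $[3]$, the Coxeter graph $[3]$, Tutte's $8$-cage $[5]$, {\rm F040} $[3]$, {\rm F060} $[2]$, {\rm F080} $[3]$.
\item[$(4)$] {\rm\cite{CN}} If $s\geq3$ and $\G$ has girth at most $6$, then $\G$ is $K_{3,3}$ or the Petersen, Heawood, Pappus or Desargues graph.
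\end{enumerate}
\end{prop}

The dodecahedron and Tutte's $8$-cage are well known to be non-Cayley (see \cite{PSV}), and the latter is a tricirculant \cite{KKMW}. Facts on small simple groups are taken from \cite{Atlas}.

\begin{lem}\label{simple}
Let $T$ be a non-abelian simple group with an abelian subgroup $B$ whose index divides $144$, $192$ or $240$. Then $T=A_5$; or $T=A_6$ and $|B|\in\{3,5,9\}$; or $T=\PSL(2,q)$ and $(q,|B|,|T:B|)$ is one of
\[(7,7,24),\quad(8,7,72),\quad(11,11,60),\quad(16,17,240),\quad(17,17,144).\]
\end{lem}

\begin{proof}
By the Chermak--Delgado theorem \cite[Theorem~1.41]{Is}, $T$ has a characteristic abelian subgroup of index at most $|T:B|^2$, so $|T|\leq240^2$. Thus $T$ is $\PSL(2,q)$ with $q\leq47$, or $A_7$, $A_8$, $\PSL(3,3)$, $\PSL(3,4)$, ${\rm PSU}(3,3)$, ${\rm PSU}(4,2)$, ${\rm Sz}(8)$ or $M_{11}$. Abelian subgroups of ${\rm PSU}(4,2)$ have order at most $27$, which excludes this group, and those of $A_6$ have order $1,2,3,4,5$ or $9$. In each remaining group other than $A_5$, the largest prime divisor $p$ is at least $7$, and a Sylow $p$-subgroup is self-centralizing of order $p$. So $|B|=p$, and inspecting $|T|/p$ gives the list.
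\end{proof}

\section{Two constructions}

\subsection{The graphs $\cT(I)$}

Put $\pi=1+i$ and $\mathcal O=\mz\times\mz[i]$. The map $t\mapsto(-1,i)$ identifies $R$ with $\{(m,\gamma)\in\mathcal O\mid m\equiv\gamma \pmod \pi\}$.

\begin{lem}\label{ideals}
An ideal $I$ of finite index in $R$ has the form $(m,\gamma)R$ or $(m,\gamma)\mathcal O$ with $m\gamma\neq0$, and $I=\bar I$ if and only if $\gamma$ and $\bar\gamma$ are associates. If $I\neq\bar I$, then $(1+t)(R/I)\cong\mz[i]/J$ as $R$-modules, where $J\neq\bar J$, and $R/I$ has a quotient field $\mf_p$, with $p\equiv1\pmod4$, in which $t^2=-1$.
\end{lem}

\begin{proof}
Write $I\mathcal O=(m,\gamma)\mathcal O$. The ideal $\mathfrak f=2\mz\times\pi\mz[i]$ of $\mathcal O$ lies in $R$. Hence $(m,\gamma)^{-1}I$ is a subgroup between $\mathfrak f$ and $\mathcal O$ which generates $\mathcal O$ as an ideal. As $\mathcal O/\mathfrak f=\mf_2\times\mf_2$, it is $R$ or $\mathcal O$. All units of $\mathcal O$ lie in $R$, which gives the criterion for $I=\bar I$. Since $1+t=(0,\pi)$, we have $(1+t)(R/I)\cong\mz[i]/J$ with $J=(\gamma)$ or $(\gamma/\pi)$, respectively. If $\gamma,\bar\gamma$ are not associates, then $J\neq\bar J$, and $\gamma$ has a prime factor of prime norm $p\equiv1\pmod4$.
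\end{proof}

The group $A$ acts on $\Theta(A;E_0,E_1)$ by translations, with four orbits, and preserves both parts of its bipartition. Together with $\iota:(x,\pm,j)\mapsto(-x,\mp,j)$ it generates a semiregular generalized dihedral group with two orbits. The graph is connected exactly when the differences of elements of $E_0\cup E_1$ generate $A$. Let $\varphi(x)=f(x)+c$ be an {\em affine permutation} of $A$, that is, $f\in\Aut(A)$ and $c\in A$. Then
\[\rho_\varphi:\ (x,+,j)\mapsto(f(x),+,j+1),\quad(x,-,j)\mapsto(\varphi(x),-,j+1)\]
is an isomorphism from $\Theta(A;E_0,E_1)$ to $\Theta(A;\varphi(E_1),\varphi(E_0))$.

\begin{lem}\label{theta}
Let $\G=\Theta(A;E_0,E_1)$ be connected, and let $\varphi(x)=f(x)+c$ interchange $E_0$ and $E_1$. If $\varphi^2=1$, then $\G$ is a Cayley graph. Otherwise $\G\cong\cT(I)$, where $A\cong R/I$ with $t$ acting as $f$. If $I=\bar I$, then $\cT(I)$ is a Cayley graph.
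\end{lem}

\begin{proof}
The automorphism $\rho_\varphi$ normalizes $\lg A,\iota\rg$ and interchanges its two orbits. If $\varphi^2=1$, then $\rho_\varphi^2=1$ and $\lg A,\iota,\rho_\varphi\rg$ is regular. Otherwise, by connectedness, $\varphi^2$ swaps the two elements of $E_0$. After a translation we may assume that $0\in E_0$. Then
\[E_0=\{0,(1+f)c\},\qquad E_1=\{c,(1+f+f^2)c\},\qquad (1+f+f^2+f^3)c=0,\]
and $c,fc,f^2c$ generate $A$. So $\G\cong\cT(I)$, where $I$ is the annihilator of $c$. If $I=\bar I$, then $x\mapsto1-\bar x$ is an affine involution interchanging the two sets which define $\cT(I)$.
\end{proof}

For $\cT(I)$ take $\varphi(x)=tx+1$, and put $\rho_I=\rho_\varphi$ and $G_I=\lg R/I,\iota,\rho_I\rg$. This group is vertex-transitive of order $8|R/I|$, its quotient by $R/I$ is $\mz_2\times\mz_4$, and the stabilizer of $(0,+,0)$ is $\lg\rho_I^2\rg\cong\mz_2$. By connectedness $G_I=\lg\iota,\rho_I\rg$, so $R/I$ is the derived subgroup of $G_I$. Every subgroup of index $2$ contains $\rho_I^2$, so $G_I$ has no regular subgroup.

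\subsection{Covers of the Coxeter graph}\label{sec-Y}

The Coxeter graph has automorphism group $\PGL(2,7)$. The subgroup $T=\PSL(2,7)$ is arc-transitive, and an edge and an incident vertex have stabilizers $\lg g\rg\cong\mz_4$ and $\lg h,g^2\rg\cong S_3$, where $h^3=1$. Let $\hat T$ be the central product of $\SL(2,7)$ and $\lg\zeta\rg\cong\mz_8$, with $\zeta^4=-1$. Let $\hat h$ be the lift of $h$ of order $3$, and let $\hat g$ be $\zeta$ times a lift of $g$ in $\SL(2,7)$. Then $\hat g$ has order $4$ and $\lg\hat h,\hat g^2\rg\cong S_3$. The group $\lg\hat h,\hat g\rg$ supplements the centre, so it contains $\SL(2,7)$ and equals $\hat T$.

Define $\cY_8$ to be the coset graph of $\hat T$ with vertex stabilizer $\lg\hat h,\hat g^2\rg$ and edge stabilizer $\lg\hat g\rg$. For $s\mid8$ let $\cY_s$ be its quotient by $\lg\zeta^s\rg$. This graph has order $28s$, and $\zeta$ and an element of order $7$ induce on it a cyclic semiregular group with four orbits.

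\begin{lem}\label{Y}
Let $G$ be arc-transitive on a trivalent graph $\G$, and let $N$ be a central subgroup such that $\G_N$ is the Coxeter graph and $G/N=T$. Then $\G\cong\cY_s$ for some $s\mid8$.
\end{lem}

\begin{proof}
Let $U=\lg x,y\mid x^3=y^4=(xy^2)^2=1\rg$, and let $K$ be the kernel of the map $U\to T$ with $x\mapsto h$, $y\mapsto g$. In the exact sequence $H_2(T,\mz)\to K/[K,U]\to U/U'$ the outer terms have orders $2$ and $4$. Hence $|K/[K,U]|\leq8$ and $U/[K,U]\cong\hat T$. The stabilizers in $G$ of a suitable vertex and edge generate $G$ and map isomorphically onto $\lg h,g^2\rg$ and $\lg g\rg$. So $G$ is a quotient of $\hat T$ by a subgroup of $\lg\zeta\rg$, compatibly with these stabilizers.
\end{proof}

\section{Graphs with an invariant perfect matching}

Let $A$ be an abelian semiregular group with $k$ orbits. If $k=1$, the graph is a Cayley graph. If $k=2$ and $|A|$ is even, we may pass to a subgroup with four orbits. If $k=2$, $|A|$ is odd and the graph is bipartite, then the orbits are the two parts, and the graph is a Cayley graph on the generalized dihedral group of $A$. This leaves the following situation.

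\head{Assumption I.} $\G$ is a trivalent vertex-transitive graph of order $n$, and $A\leq\Aut(\G)$ is abelian and semiregular with $k$ orbits, $2\leq k\leq5$. If $k=2$, then $|A|$ is odd and $\G$ is not bipartite.

\medskip In this section we make one further assumption.

\head{Assumption II.} $\G$ has a perfect matching whose stabilizer $G$ in $\Aut(\G)$ contains $A$, and is vertex-transitive but not regular.

\medskip Call the edges of the matching {\em red} and the others {\em blue}; this decomposition is standard (see \cite{PSV}). By connectedness, $G_v$ is a $2$-group which swaps the two blue neighbours of $v$. The blue edges form cycles of a common length $\ell$, and the stabilizer of a blue cycle induces $D_{2\ell}$ on it. We separate the cases $|G_v|\geq4$ and $|G_v|=2$.

\subsection{$G_v$ has order at least $4$}

Assume throughout this subsection that $|G_v|\geq4$. The kernel $G_v^*$ of $G_v$ on the neighbours of $v$ is non-trivial, and is the pointwise stabilizer of the blue cycle through $v$. If $G_u^*=G_v^*$ for one red edge $uv$, then all these kernels would coincide and so be trivial. Therefore:
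\begin{itemize}
\item[$(*)$] for each red edge $uv$, some element of $G$ fixes the blue cycle through $u$ pointwise and reflects the blue cycle through $v$ about $v$.
\end{itemize}
Hence a red edge joins two distinct blue cycles. Two adjacent blue cycles are joined by exactly $\mu$ red edges, where $\mu\in\{1,2\}$ is constant, and if $\mu=2$ their ends are antipodal on both cycles. In that case the antipodal map $z$ on the blue cycles is a central element of $G$. If $\mu=1$, put $z=1$.

Let $\La$ be the quotient graph whose vertices are the blue cycles. It has valency $d=\ell/\mu$. If $d=2$, then $\ell=4$ and $\G$ is a cross ladder graph. Assume in the next two lemmas that $d\geq3$. The neighbours of a vertex $C$ of $\La$ are then cyclically labelled by $\mz_d$, the group $G_C$ induces $D_{2d}$ on them, and the kernel of $G$ on $\La$ is $\lg z\rg$.

\begin{lem}\label{twins}
\begin{enumerate}
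\item[$(1)$] If distinct vertices $C,C'$ of $\La$ have two common neighbours whose labels at $C$ differ by a generator of $\mz_d$, then $C,C'$ are twins.
\item[$(2)$] Suppose that $\La$ has twins. If $d$ is prime, then $\La\cong K_{d,d}$. If $d=4$, then $\La$ has a $G$-invariant partition into $m\geq3$ pairs of twins, arranged in a cycle, such that opposite neighbours of any vertex form a pair. In this case $\G_{\lg z\rg}\cong\mcl_{4m,2}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $D$ be a common neighbour. An element fixing $D$ pointwise and reflecting $C$ also stabilizes $C'$. So the set of labels of common neighbours is invariant under the reflection of $\mz_d$ about each of its members, and hence is all of $\mz_d$.

(2) The classes of twins have a common size dividing $d$, and this size is $d$ only for $K_{d,d}$. Let $d=4$. The group $D_8$ preserves just one partition of four points into pairs, which settles the case of classes of size $2$. If $\La=K_{4,4}$, each vertex determines one of the three pairings of the opposite part. The four vertices of a part are permuted transitively, so they determine one or two pairings. If they determined two, then $G_C$ would also preserve the third, which is impossible. This gives the partition.

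Now the vertices of $\G_{\lg z\rg}$ are the arcs of $\La$, and $(C,D)$ is adjacent to $(D,C)$ and to those $(C,D')$ for which $D,D'$ lie in different pairs. Write the pairs as $\{(j,0),(j,1)\}$, $j\in\mz_m$. Naming the arcs from $(j,a)$ to $(j-1,b)$ and to $(j+1,b)$ by $x_{2j}^{a,b}$ and $x_{2j+1}^{a,b}$, we obtain $\mcl_{4m,2}$.
\end{proof}

\begin{lem}\label{rot}
Let $\La$ be bipartite with parts $\La_0,\La_1$, and let $K_j$ be the group of elements of $G$ acting as a rotation on every cycle in $\La_j$. Then $K_j$ is faithful on each of these cycles.

Suppose also that $\ell\neq4$ and that some $a\in K_0$ rotates every cycle in $\La_0$ by two steps. Let $b\in K_1$ be a conjugate of $a$. Then some element of $G$ centralizes $a$ and inverts $b$, and $\G$ is a Cayley graph.
\end{lem}

\begin{proof}
Let $y\in K_0$ fix a cycle of $\La_0$ pointwise, and let $D$ be an adjacent cycle. Then $y$ fixes a vertex of $D$ and all $d\geq3$ neighbours of $D$ in $\La$, so it fixes $D$ pointwise. It therefore fixes a vertex, and hence every vertex, of each neighbour of $D$. By connectedness $y=1$.

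Thus $a^{\pm1}$ are the only elements rotating every cycle of $\La_0$ by two steps, and $G$ permutes $\{a,a^{-1},b,b^{-1}\}$ by conjugation. These four elements are distinct, because $a^2\neq1$ and $K_0\cap K_1\leq\lg z\rg$. An element centralizing $a$ and $b$ reflects no blue cycle, so it is trivial if it fixes a vertex. As $|G_v|\geq4$, the group $G_v$ maps isomorphically onto $\lg(a\ a^{-1}),(b\ b^{-1})\rg$, and $G$ induces $D_8$. The preimage of $\lg(a\ b)(a^{-1}\ b^{-1})\rg$ has index $4$ and meets $G_v$ trivially, so it is regular.
\end{proof}

\begin{prop}\label{big}
Under Assumptions {\rm I} and {\rm II}, if $|G_v|\geq4$, then $\G$ is a Cayley graph or a multi-cross ladder graph.
\end{prop}

\begin{proof}
We may assume that $d\geq3$. Call an orbit of $A$ on $V(\La)$ a {\em class}. Its {\em weight} $c$ is the number of $A$-orbits on $V(\G)$ which its cycles cover. The weights sum to $k$. A class of weight $c$ has $c|V(\La)|/k$ members, and they all have the same stabilizer $A_C$, of order $\ell/c$.

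\head{Case 1.} No class contains an edge of $\La$.

The red edges match the $A$-orbits in pairs, always from different classes. By connectedness the weights are $(1,1)$, $(2,2)$ or $(2,1,1)$. So $\La$ is bipartite, and one part $\La_0$ is a class of weight $c\leq2$. Take $C\in\La_0$. If $\ell=4$, then $z=1$, and a non-trivial element of $A_C$ fixes all of $\La_0$ but not all of $\La_1$. Thus $\La$ has twins, and $\G\cong\mcl_{4m,2}$ by Lemma~\ref{twins}.

Let $\ell\neq4$. If $A_C$ acts on $C$ by rotations, it contains a rotation by two steps, which acts in this way on every cycle in $\La_0$. Otherwise $A_C$ contains a reflection $e$, so $|A_C|\in\{2,4\}$ and $\ell=8$. The element $e$ reverses an edge of $C$; let $x\in G$ reflect $C$ about an end of that edge. Both $e$ and $e^x$ reflect every cycle in $\La_0$, so $ee^x\in K_0$, and it rotates $C$ by two steps. By faithfulness it has order $4$ on every cycle in $\La_0$, so it rotates each by two steps. In both situations $\G$ is a Cayley graph by Lemma~\ref{rot}.

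\head{Case 2.} A class $\Delta$, of weight $c$, contains adjacent cycles $C,C'$.

The group $A_C$ permutes semiregularly the $\mu$ vertices of $C$ adjacent to $C'$, so $\ell/c\leq\mu$. If $\ell=c$ and $\mu=2$, then $d=c/2<3$. Hence $|A_C|=\mu$ and $c=d\geq3$.

Suppose that $c=3<k$. Choose $f\in A$ with $C'=C^f$, a neighbour $D$ of $C$ outside $\Delta$, and $b\in A_D$ of order $3$; the last exists because the class of $D$ has weight at most $2$. Then $(D,C,C^f,D^f,C^{fb},C^b,D)$ is a closed walk without backtracking, so $\La$ has girth at most $6$. Also $\La$ is trivalent and $3$-arc-transitive, since $|G_C/\lg z\rg|=3|G_v|\geq12$, and $k\in\{4,5\}$ divides $|V(\La)|$. By Proposition~\ref{at}(4), $\La$ is the Petersen or Desargues graph. In these graphs an automorphism of order $3$ fixes one tenth of the vertices, whereas $b$ fixes the class of $D$, which is at least one fifth. This is a contradiction.

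So $c=k$ or $(c,k)=(4,5)$. In either case $\Delta$ induces a Cayley graph of valency at least $3$ on the abelian group $A/A_C$. Among three neighbours of $C$ in $\Delta$, at most one pair corresponds to mutually inverse elements, and when $d=4$ at most one pair is opposite at $C$. Some other pair lies on a $4$-cycle through $C$. So $\La$ has twins, by Lemma~\ref{twins}(1).

If $d\in\{3,5\}$, then $\La=K_{d,d}$ and $n=2\mu d^2$. A Sylow $d$-subgroup of $G$ is abelian and semiregular with $2\mu$ orbits, and preserves the parts of $\La$. Case~1 applies to it. If $(c,k)=(4,5)$, the two classes have different sizes, so each is a union of the pairs in Lemma~\ref{twins}(2). This is impossible, as $C$ has exactly one neighbour outside $\Delta$. If $c=k=4$ and $\mu=1$, then $\G\cong\mcl_{4m,2}$.

It remains to treat $c=k=4$, $\mu=2$, $\ell=8$. Here $\G$ is a double cover of $\G_0=\G_{\lg z\rg}\cong\mcl_{4m,2}$. Write $V(\La)=\mz_m\times\mf_2$ as in Lemma~\ref{twins}. Following the usual treatment of the graphs of Praeger and Xu \cite{PX}, regard the kernel of $G/\lg z\rg$ on the pairs as a binary code $W\leq\mf_2^m$. As $G$ induces $D_{2m}$ on the pairs, $W$ is invariant under shifts and reversal, and $|W|=4|G_v|\geq16$. An element of $A$ taking a vertex of $\La$ to its partner gives $(1,\dots,1)\in W$.

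For a cycle $Q$ of $\G_0$, put $q(Q)=0$ if $Q$ lifts to two cycles of $\G$, and $q(Q)=1$ otherwise. This defines a $G$-invariant linear form on the binary cycle space, with value $1$ on each blue $4$-cycle. For $y=(y_{-2},y_{-1},y_1,y_2)\in\mf_2^4$, let $Q(y)$ be the $10$-cycle of $\G_0$ which lies over the $4$-cycle
\[\big((-1,y_{-1}),\,(0,0),\,(1,y_1),\,(0,1)\big)\]
of $\La$ and passes through the two vertices given by the arcs from $(\pm1,y_{\pm1})$ to $(\pm2,y_{\pm2})$. Changing $y_2$ alone adds a blue $4$-cycle to $Q(y)$, and so changes $q$. A word $w\in W$ maps $Q(y)$ to $Q(y+(w_{-2},w_{-1},w_1,w_2))$. Thus $w_{-2}=w_{-1}=w_1=0$ forces $w_2=0$. It follows that a word with four consecutive zeros is zero, and so $\dim W=4$.

The check polynomial of $W$ is self-reciprocal of degree $4$ and vanishes at $1$. It is therefore $x^4+\varepsilon x^3+\varepsilon x+1=(x+1)^2(x^2+\varepsilon x+1)$ for some $\varepsilon\in\mf_2$. Hence $m$ is even and $(0,1,0,1,\dots)\in W$. This word acts as a half-turn on each blue $4$-cycle $(j,a)$ with $j$ even, so its lifts rotate the corresponding $8$-cycles by two steps. By Lemma~\ref{rot}, $\G$ is a Cayley graph.
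\end{proof}

\subsection{$G_v$ has order $2$}

Now let $G_v=\lg\s\rg\cong\mz_2$. Let $\rho\in G$ reverse the red edge $vv'$, let $\beta\in G$ reverse a blue edge at $v$, and put $\tau=\rho^{-1}\beta$. Then
\[G=\lg\s,\rho,\beta\rg,\qquad\beta^2=[\s,\rho]=1,\qquad\rho^2\in\lg\s\rg,\qquad\tau^\rho=\rho^{-2}\tau^{-1},\]
and $v'^\tau=v^\beta$ is a blue neighbour of $v$. Put $\s_j=\s^{\tau^j}$ and $S=\lg\s_j\mid j\in\mz\rg$. The relations show that $\s_j^\rho$ is conjugate in $S$ to $\s_{-j}$. So $S\unlhd G$, and $G/S$ is regular on the $S$-orbits. If $|G:S|>2$, then $G/S$ is dihedral of order $2m$, where $m$ is the order of $\tau$ modulo $S$.

\begin{lem}\label{abelianS}
Let $S$ be abelian with $|G:S|\geq6$. If $|S|=4$, or if $S$ has a subgroup $S_0\unlhd G$ of index $2$, then $\G$ is a Cayley graph.
\end{lem}

\begin{proof}
The element $\s_j$ fixes the $S$-orbits of $v^{\tau^j}$ and $v'^{\tau^j}$ pointwise, and $S=\lg\s_0,\dots,\s_{m-1}\rg$. Consider the alternating walk $v',v,v'^\tau,v^\tau,\dots,v'^{\tau^m}$. Applying $\s_j$ to the part after its $(j+1)$-st red edge gives another such walk through the same orbits. In this way the last vertex can be moved to $v'$. We obtain a cycle $(u_0',u_0,\dots,u_{m-1}',u_{m-1})$ which meets each $S$-orbit once and whose images under $S$ cover all edges.

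If $|S|=4$, the orbits have size $2$ and $\G\cong\cl_{4m}$. In general, the rules
\[u_j^x\mapsto u_{j+1}^{x^\tau},\quad u_j'^{\,x}\mapsto u_{j+1}'^{\,x^\tau}\qquad\hbox{and}\qquad u_j^x\leftrightarrow u_{-j}'^{\,x^\rho}\qquad(x\in S)\]
define automorphisms of $\G$. They generate a dihedral group $D$ of order $2m$ which is regular on the $S$-orbits and normalizes $S_0$. As $S_0$ contains no $\s_j$, it is regular on each $S$-orbit. So $S_0D$ is regular.
\end{proof}

For the rest of this subsection assume that $\G$ is not a Cayley graph. Then
\begin{itemize}
\item[$(**)$] $\s$ lies in every subgroup of index $2$ of $G$.
\end{itemize}
No conjugate of $\s$ lies in $A$, so $\s$ acts on the $2k$ cosets of $A$ as a product of $k$ transpositions. By $(**)$, $k=2$ or $4$.

For an odd prime $p$ dividing $|G|$, the Sylow $p$-subgroup $A_p$ of $A$ is a Sylow subgroup of $G$. Since $G$ is generated by $2$-elements, it has no non-trivial quotient of odd order, and Burnside's transfer theorem gives $N_G(A_p)\neq A$. Thus $|G:N_G(A_p)|\leq k$. By Sylow's theorem, either the odd part $O$ of $A$ is normal in $G$, or $k=4$ and $G$ has exactly four Sylow $3$-subgroups.

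\begin{lem}\label{k2}
If $k=2$, then $\G\cong\cP(J)$ with $J\neq\bar J$ of odd index.
\end{lem}

\begin{proof}
Here $A=O\unlhd G$, and $G/A\cong\mz_4$ by $(**)$. So $\beta\in A\lg\s\rg$, the element $\rho$ generates $G/A$, and $\rho^2=\s$. The blue neighbours of $v$ are therefore $v^a,v^{a^{-1}}$ for some $a\in A$ inverted by $\s$, and those of $v'$ are given by $a^\rho$ and its inverse. By connectedness $A=\lg a,a^\rho\rg\cong\mz[i]/J$, with $\rho$ acting as $i$, and $\G\cong\cP(J)$. If $J=\bar J$, the involution $(x,j)\mapsto(i\bar x,j+1)$ would extend $A$ to a regular group.
\end{proof}

\begin{lem}\label{normalO}
If $k=4$ and $O\unlhd G$, then $\G\cong\cT(I)$ with $I\neq\bar I$.
\end{lem}

\begin{proof}
We first find an abelian normal subgroup of index $8$, by a replacement argument familiar from $p$-groups (compare \cite{Alp}). The $2$-group $G/O$ is generated by the images of $\rho$ and $\beta$, since $(**)$ puts the image of $\s$ in its Frattini subgroup. Choose $A<H_1<H_2<G$ with all indices $2$. If $A$ is not normal in $H_2$, then the intersection $Z$ of its two $H_2$-conjugates is central in $H_1$, and $H_1/Z\cong\mz_2^2$. The third subgroup between $Z$ and $H_1$ is then abelian and normal in $H_2$. So there is an abelian $B\unlhd H_2$ containing $O$ with $|G:B|=8$.

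If $B$ is not normal in $G$, let $B^*$ be its other conjugate, and now put $Z=B\cap B^*$. Then $Z$ is central in $BB^*$, $BB^*/Z=B/Z\times B^*/Z$, and $|B/Z|\leq4$. If $|B/Z|=2$, replace $B$ by the third intermediate subgroup as before. If $B/Z=\lg xZ\rg$ and $B^*/Z=\lg yZ\rg$ have order $4$, replace $B$ by $\lg Z,x^2,y^2\rg$, which is normal in $G$ and is abelian because $[x^2,y^2]=[x^4,y]=1$. If $B/Z\cong\mz_2^2$, then $H_2/Z\cong\mz_2^4$. This cannot happen, since $H_2/O$ has index $2$ in a $2$-generator group and so is generated by three elements. Hence we may take $B\unlhd G$.

If $\s\in B$, then $S\leq B$ is elementary abelian, and the $2$-group $G/B$ normalizes a subgroup of index $2$ in $S$, contrary to Lemma~\ref{abelianS}. So $B$ is semiregular with four orbits. The Frattini subgroup of a group of order $8$ is central, so $B\lg\s\rg\unlhd G$ by $(**)$. The quotient by this subgroup is $\mz_2^2$, generated by the images of $\rho$ and $\beta$, and it is regular on the $B$-orbits. Consequently $\G=\Theta(B;E_0,E_1)$, with $v=(0,+,0)$ and with the red edges joining $(x,\pm,0)$ to $(x,\pm,1)$. As $\rho$ normalizes $B$ and reverses the red edge at $v$, it has the form $\rho_\varphi$, where $\varphi$ interchanges $E_0$ and $E_1$. Now apply Lemma~\ref{theta}.
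\end{proof}

\begin{lem}\label{four}
If $k=4$ and $G$ has four Sylow $3$-subgroups, then $\G\cong\cW_r$ for some $r$.
\end{lem}

\begin{proof}
Let $N$ be the kernel of the action on the Sylow $3$-subgroups. As $G$ has no quotient $\mz_3$, we have $G/N\cong S_4$. The abelian group $A$ has index $2$ in $N_G(A_3)$, and $N_G(A_3)/N\cong S_3$. Hence $N<A$ and $|A/N|=3$. The preimage $G^+$ of the alternating group is generated by conjugates of $A$, so it centralizes $N$. By $(**)$, $\s N$ is a double transposition. Thus $\rho$ and $\beta$ map to distinct involutions of the quotient $S_3$, and $\tau N$ has order $3$.

It follows that $S=\lg\s_0,\s_1,\s_2\rg$, that $\tau$ permutes these generators cyclically, and that $\nu=\s_0\s_1\s_2$ lies in $N$. The commutators $[\s_j,\s_{j+1}]$ are all equal to one element $z\in N$, with $z^2=1$ and $\nu^2=z$. If $z=1$, then either $|S|=4$, or $\lg\s_0\s_1,\s_1\s_2\rg\unlhd G$ has index $2$ in $S$, contrary to Lemma~\ref{abelianS}. So $|S|=16$ and $S\cap N=\lg\nu\rg\cong\mz_4$. Also $G^+=S\lg\tau\rg$, $3\mid m$, and $\tau^m=\nu^e$ for some $e$.

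The group $G^+$ has two orbits, containing $v$ and $v'$. Both vertices have stabilizer $\lg\s_0\rg$, and the edges are $\{v^g,v'^g\}$ and $\{v^g,v'^{\tau g}\}$ for $g\in G^+$. The assignment
\[\s_0\mapsto\s_0,\qquad\s_1\leftrightarrow\s_2,\qquad\tau\mapsto\tau^{-1}\]
inverts $\nu$ and respects the relations above, so it defines an involutory automorphism $\theta$ of $G^+$. Then $\hat\theta:v^g\leftrightarrow v'^{\theta(g)}$ is an automorphism of $\G$. If $m$ is odd or $e$ is even, then $\s_j\mapsto1$, $\tau\mapsto e$ defines a $\theta$-invariant homomorphism $G^+\to\mz_2$, whose kernel generates with $\hat\theta$ a regular group. So $m$ is even and $e$ is odd. Now $\lg\tau\rg$ has order $4m$, meets $S$ in $\lg\nu\rg$, and is semiregular.

Label the vertices by
\[(x,+,0)=v^x,\quad(x,-,0)=v'^{\tau x},\quad(x,+,1)=v'^{\tau\s_0x},\quad(x,-,1)=v^{\s_1x}\]
for $x\in\lg\tau\rg$. From $\tau\s_1=\s_0\tau$, $\tau\s_0=\s_0\s_1\nu^{-1}\tau$ and $\s_1\s_0=\s_0\s_1z$ we read off $\G=\Theta(\lg\tau\rg;\{1,\tau^{-1}\},\{z,\nu^{-1}\tau\})$. Taking $\tau^{-1}$ as generator gives
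\[\G\cong\Theta(\mz_{4m};\{0,1\},\{2m,\varepsilon m-1\}),\qquad\varepsilon=\pm1.\]
If $m\equiv2\pmod4$, then $x\mapsto2m-(\varepsilon m+1)x$ is an affine involution interchanging the two sets, contrary to Lemma~\ref{theta}. Hence $m=12r$. The map $x\mapsto2m+(\varepsilon m-1)x$ now carries the two sets to $\{2m,-\varepsilon m-1\}$ and $\{0,1\}$. So both signs give $\cW_r$.
\end{proof}

Propositions~\ref{known} and \ref{big} and the last three lemmas yield the main result of this section.

\begin{theorem}\label{matching}
Under Assumptions {\rm I} and {\rm II}, $\G$ is a Cayley graph or lies in one of the families $(1)$--$(4)$ of Theorem~{\rm\ref{main}}.
\end{theorem}

\section{Arc-transitive graphs}

Keep Assumption I, and suppose now that $G=\Aut(\G)$ is arc-transitive. Let $L$ be the last term of the derived series of $G$. When $N\unlhd G$ has more than two orbits, write $\bar\G=\G_N$, $\bar G=G/N$, $\bar A=AN/N$ and $\bar n=|V(\bar\G)|$. Then
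\begin{equation}\label{count}
|\bar G:\bar A|\ \hbox{ divides }\ 48k,\qquad|N:N\cap A|=k|\bar A|/\bar n,
\end{equation}
and every orbit of $\bar A$ has length an integer multiple of $\bar n/k$.

\subsection{$L$ is semiregular}

The reduction to $K_{3,3}$ below follows the approach of Feng, Li and Zhou \cite{FLZ} to solvable groups.

\begin{lem}\label{sol}
If $L$ is semiregular, then $\G$ is a Cayley graph, and $\G$ is not isomorphic to any $\cT(I)$ with $I\neq\bar I$.
\end{lem}

\begin{proof}
Let $N$ be maximal among the semiregular normal subgroups containing $L$. Suppose that $N$ has at most two orbits. The action of $G/N$ on the $N$-orbits of arcs is faithful, and embeds $G/N$ in $S_3\times\mz_2$. Either $N$ is regular, or an involution of $G/N$ swaps the two orbits and extends $N$ to a regular group. Moreover $G/N$ has no element of order $4$, whereas $\rho_I$ would give one.

Suppose that $N$ has more than two orbits. A minimal normal subgroup $M$ of the solvable group $\bar G$ is abelian and not semiregular, so its orbits are the two parts of a bipartition. A vertex stabilizer in $M$ fixes one part pointwise and is transitive on the neighbours of the vertex. Hence $\bar\G=K_{3,3}$ and $M=\mz_3^2$. By minimality of $M$, the group $\bar G$ is $M\rtimes\mz_4$ or $S_3\wr\mz_2$, and in the second case it has a regular subgroup. Note that $k\neq2$, because $\G$ is bipartite. For $\cT(I)$ we may take $A=R/I$. So it suffices to exclude the following situations:
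\[\hbox{(i) }\ \bar G=M\rtimes\mz_4;\qquad\hbox{(ii) }\ k=4\hbox{ and $A$ preserves both parts.}\]

In (i), edge stabilizers are cyclic of order $4$, so an involution in $G_v$ is a square. It acts on the $6k$ cosets of $A$ as a product of $3k$ transpositions, whence $k=4$. So in both (i) and (ii) the orbits of $\bar A$ have length divisible by $3$. This forces $\bar A\leq M$: in (i) every element of order $3$ has centralizer $M$, and in (ii) $\bar A$ induces $\mz_3$ on each part.

The preimage $F$ of $M$ is regular on edges and is generated by two vertex stabilizers of order $3$. Thus $F'=N$ and $|F:A|=6$. The action of $F$ on the cosets of $A$ is imprimitive, since primitive groups of degree $6$ have non-abelian stabilizers. As $F$ is generated by elements of order $3$, its image lies in $\mz_2\wr\mz_3\cong\mz_2\times A_4$ and equals $A_4$. An element of order $4$ in $\bar G$ normalizes no subgroup of order $3$ of $M$. Conjugating by a preimage of it, we get a second epimorphism $F\to A_4$, and the two induced maps onto $\mz_3$ have different kernels. By Goursat's lemma $F$ maps onto $A_4\times A_4$. The image of $A$ has order at least $144/6=24$, but abelian subgroups of $A_4\times A_4$ have order at most $16$. This is a contradiction.
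\end{proof}

\subsection{$L$ is not semiregular}

In this subsection $L$ is not semiregular, and $N$ is the solvable radical of $G$. As $G$ is non-solvable and $G_v$ is solvable, $N$ has more than two orbits.

\begin{lem}\label{as}
The group $\bar G$ is almost simple, with socle $T$ say, $\bar A\neq1$, and $|N:N\cap A|\leq2$. Moreover, one of the following holds:
\begin{enumerate}
\item[{\rm(a)}] $T=A_5$;
\item[{\rm(b)}] $T=\PSL(2,7)$, $\bar A=\mz_7$, $k$ is even, and $\bar n=14$ or $28$;
\item[{\rm(c)}] $T=A_6$, $\bar A=\mz_{10}<\PGL(2,9)$, $\bar n=30$ and $N\leq A$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M=T_1\times\dots\times T_j$ be the socle of $\bar G$. The projections of $\bar A\cap M$ to the factors are abelian, and the product of their indices divides $48k$. If $j>1$, Lemma~\ref{simple} leaves only $M=A_5\times A_5$, with indices $12\cdot12$ or $12\cdot20$. The product is then equal to $48k$, so $|G_v|=48$, $\bar G=\bar AM$, and $\bar A\cap M$ is $\mz_5\times\mz_5$ or $\mz_5\times\mz_3$. Since $\bar A$ centralizes this subgroup, $\bar G\leq A_5\times S_5$ and $\bar n\in\{75,150\}$. The normal subgroup $T_1$ is then not semiregular and has more than two orbits, contrary to Proposition~\ref{at}(2). So $M=T$ is a group from Lemma~\ref{simple}.

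Suppose that $T=\PSL(2,q)$ with $q\in\{7,8,11,16,17\}$, or that $T=A_5$ and $k\neq5$. Let $p$ be the largest prime dividing $|T|$. Then $\bar A$ contains a subgroup of order $p$ which is self-centralizing in $\Aut(T)$. So $\bar A=\mz_p$ is semiregular, and its number of orbits $\bar n/p$ is even and divides $k$. Hence $k$ is even, $|N:N\cap A|\leq2$, and $|T|/p$ divides $192$. This gives (a) or (b).

Suppose that $T=A_5$ and $k=5$. Then $10\mid\bar n$ and $|\bar A|\leq6$. By (\ref{count}), $\bar A\neq1$ and $|N:N\cap A|\leq3$. Equality requires $\bar A=\mz_6$ acting on the Petersen graph. It would fix a vertex, although its orbits have even length.

Suppose that $T=A_6$. Then $k$ is odd and $\bar A$ contains an element of order $3$ or $5$. Such elements have centralizers $\mz_3\times S_3<S_6$ and $\mz_{10}<\PGL(2,9)$ in $\Aut(T)$. So $\bar n\leq k|\bar A|\leq50$. As $30\mid\bar n$, the graph $\bar\G$ is Tutte's $8$-cage, whose two parts are preserved by $S_6$. Since $k$ is odd, $\bar A$ interchanges the parts. Thus $\bar A=\mz_{10}$, $k=3$, and $N\leq A$ by (\ref{count}).
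\end{proof}

\begin{lem}\label{central}
$L$ centralizes $N$. Hence $L$ is a perfect central extension of $T$.
\end{lem}

\begin{proof}
As $L$ is perfect, it is enough to show that it centralizes each chief factor $W$ of $G$ below $N$. Suppose it does not. A normal subgroup not contained in $N$ has solvable quotient and so contains $L$. Hence $C_G(W)\leq N$, and $A$ acts non-trivially on $W$. But $A$ centralizes the subgroup of $W$ covered by $N\cap A$, which has index at most $2$. Therefore $|N:N\cap A|=2$, $W$ is a $2$-group, and $A$ induces on $W$ a $2$-group centralizing a hyperplane.

In particular $\bar A$ is a $2$-group. By the previous proof and (\ref{count}), $T=A_5$, $k=5$ and $|\bar A|=4$, so $\bar A$ contains an involution of $T$. The group $N$ induces a normal $2$-subgroup on the irreducible module $W$, so it acts trivially. An element of order $5$ in $T$ is a product of two involutions, so it centralizes a subspace of codimension at most $2$. It therefore centralizes $W$, contrary to $C_G(W)\leq N$.
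\end{proof}

\begin{prop}\label{nonsol}
If $L$ is not semiregular, then $\G$ is non-Cayley, and one of the following holds:
\begin{enumerate}
\item[$(1)$] $\G$ is the Petersen graph, the dodecahedron or Tutte's $8$-cage;
\item[$(2)$] $\G\cong\cY_s$ for some $s\mid8$, and $\bar\G$ is the Coxeter graph;
\item[$(3)$] $\G$ is {\rm F020B}, {\rm F040} or {\rm F080}, and lies in one of the families $(1)$--$(4)$ of Theorem~{\rm\ref{main}}. There is $G_1\leq G$ of order $2n$ containing a conjugate of every $\{2,5\}$-subgroup of order divisible by $5$.
\end{enumerate}
\end{prop}

\begin{proof}
The group $L$ has at most two orbits, and $L_v$ is transitive on the neighbours of $v$. So $3\mid|L_v|$, and $n$ divides $2|L:L_v|$. If $|G_v|\geq24$, then $L_v$ contains $A_4$. Then $L$ has more than one involution, so it is not $\SL(2,7)$, $2.A_6$ or $6.A_6$.

In case (c) of Lemma~\ref{as} we have $|G_v|\geq24$. The group $A$ centralizes $Z(L)\leq N$, while the elements of $\PGL(2,9)\setminus A_6$ invert the centre of $3.A_6$. So $L=A_6$ and $n\mid60$. By Proposition~\ref{at}(3), $\G$ is Tutte's $8$-cage.

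Consider case (b). If $\bar n=14$, then $|G_v|=24$, so $L=\PSL(2,7)$ and $n\mid28$. As $\G$ is bipartite, $k=4$ and $n=28$, which contradicts Proposition~\ref{at}(3). So $\bar\G$ is the Coxeter graph and $N\leq A$. Thus $N$ is central in $LN$, and $\G\cong\cY_s$ by Lemma~\ref{Y}. A regular subgroup would map to a $\{2,7\}$-subgroup of $\PGL(2,7)$ of order divisible by $28$, and there is none.

In case (a), $|L|$ divides $120$, so $n\in\{10,20,40,80\}$. Unless $\G$ is the dodecahedron, Proposition~\ref{at}(3) gives $|G_v|=12$. Then $\bar\G$ is the Petersen graph, $\bar G=S_5$, and $|N|$ divides $8$. Let $G_1$ be the preimage of $\mz_5\rtimes\mz_4<S_5$; it has the property stated in (3). It is vertex-transitive, and its vertex stabilizer has order $2$ and is generated by the square of an element reversing an edge. So neither $G_1$ nor $G$ has a regular subgroup.

If $N\neq1$, an abelian subgroup of index $2$ in $N$ and an element of order $5$ in $L\cap G_1$ generate an abelian semiregular subgroup of $G_1$ with four orbits. Since $G_1$ preserves a perfect matching, Theorem~\ref{matching} applies.
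\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem~\ref{main}}

Let $\G$ be a VNC graph as in the theorem. We may make Assumption I. If $\G$ is not arc-transitive, each vertex stabilizer fixes exactly one neighbour. These edges form an $\Aut(\G)$-invariant perfect matching, and Theorem~\ref{matching} applies. If $\G$ is arc-transitive, then it is in the list by Lemma~\ref{sol} and Proposition~\ref{nonsol}, the Petersen graph being $\cP((2+i))$.

Conversely, each listed graph is vertex-transitive and has an abelian semiregular group with at most four orbits; for $\cP(J)$ use the translations and $(x,j)\mapsto(ix,j+1)$. It remains to see that $\cY_s$, $\cT(I)$ and $\cP(J)$ are non-Cayley. For $\cY_s$, the image of $\SL(2,7)$ is perfect and not semiregular, so Proposition~\ref{nonsol} applies.

Let $\G=\cT(I)$ with $I\neq\bar I$. If $\G$ is arc-transitive, it is non-Cayley by Lemma~\ref{sol} and Proposition~\ref{nonsol}. Otherwise $G=\Aut(\G)$ satisfies Assumption II, with red edges joining $(x,\pm,0)$ to $(x,\pm,1)$. The translations $a=1+t$ and $b=t(1+t)$ rotate by two steps the blue cycles with last coordinate $0$ and $1$, respectively. By Lemma~\ref{ideals}, they correspond to $1$ and $i$ in a ring $\mz[i]/J$ with $J\neq\bar J$. In particular $a$ has order at least $5$, so $\ell\geq10$. If $|G_v|\geq4$, Lemma~\ref{rot} gives an automorphism of $\lg a,b\rg$ fixing $a$ and inverting $b$, so that $J=\bar J$, a contradiction. Hence $G=G_I$, which has no regular subgroup.

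Finally, the bipartite double cover of $\cP(J)$ is $\Theta(\mz[i]/J;\{1,-1\},\{i,-i\})$, which is connected as $J$ has odd index. By Lemma~\ref{theta} with $\varphi(x)=ix$, it is $\cT(I)$, where $I$ is the preimage of $J$ in $R$. If $J\neq\bar J$, this graph is non-Cayley. The bipartite double cover of a Cayley graph is a Cayley graph, so $\cP(J)$ is non-Cayley. \hfill$\Box$

\subsection{Proof of Theorem~\ref{iso}}

We have just seen that $\Aut(\cT(I))=G_I$ unless $\cT(I)$ is arc-transitive. The graph $\cT(I)$ is bipartite, and its order $n$ is divisible by $4p$ for a prime $p\equiv1\pmod4$. So in the arc-transitive case Proposition~\ref{nonsol}(3) holds. In all cases, the subgroups of order $2n$ are conjugate to $G_I$.

An isomorphism $\cT(I)\to\cT(I')$ can therefore be chosen to carry $G_I$ to $G_{I'}$ and $(0,+,0)$ to $(0,+,0)$. It then carries the derived subgroup $R/I$ to $R/I'$, and the red edge stabilizer $\lg\rho_I\rg$ to $\lg\rho_{I'}\rg$. As $\rho_I$ acts on $R/I$ as $t$, comparing annihilators gives $I'\in\{I,\bar I\}$. Conversely, Lemma~\ref{theta} applied to the inverse of $x\mapsto tx+1$ gives $\cT(I)\cong\cT(\bar I)$. \hfill$\Box$

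\subsection{Proof of Corollary~\ref{cor}}

In both parts there is an abelian semiregular group with four orbits. So Theorem~\ref{main} applies, and $\cP(J)$ and Tutte's $8$-cage are excluded by their orders.

(a) The graphs in families (1), (3) and (4) are bi-Cayley graphs over generalized dihedral groups, and $D_{10}<A_5$ is semiregular on the dodecahedron. Suppose that $\cY_s$ has a semiregular group with two orbits. Its image in $\PGL(2,7)$ is a $\{2,7\}$-group normalizing a subgroup $\mz_7$. Exactly one orbit of $\mz_7$ on the Coxeter graph is an independent set, so this set of size $7$ is invariant. But the orbits of the image have length at least $14$, a contradiction.

(b) Only $\cT(I)$ needs consideration. Put $A=R/I$ and $g=\iota\rho_I^2$. Then $g$ acts on $A$ as $-t^2$, and $g^2$ is the translation $1+t$. Hence every element of $Ag$ has its square in $(1+t)A$. The normal subgroup $A\lg g\rg$ of $G_I$ does not contain $\rho_I^2$, so it is semiregular. If $(1+t)A$ is cyclic of index $2$, it is generated by $1+t$, and $\lg g\rg$ has four orbits.

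Conversely, let $C$ be a cyclic semiregular group with four orbits. As in the previous proof, we may assume that $C\leq G_I$. Then $C$ contains, and so centralizes, the odd part of $A$. The elements of $G_I$ act on $A$ as $\pm t^j$, so the quotient $\mf_p$ in Lemma~\ref{ideals} shows that $C\leq A\lg g\rg$. If $C\neq A$, then $C\cap A$ has index $2$ in $A$ and lies in $(1+t)A$. Were $(1+t)A=A$, the element $1+t$ would be a unit, so $t^2=-1$ and $2t=(1+t)^2$ would be a unit. This is impossible, as $|A|$ is even. So $(1+t)A=C\cap A$ is cyclic of index $2$. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Alp} J.L. Alperin, Large abelian subgroups of $p$-groups, Trans. Amer. Math. Soc. 117 (1965) 10--20.

\bibitem{CD} M. Conder, P. Dobcs\'anyi, Trivalent symmetric graphs on up to 768 vertices, J. Combin. Math. Combin. Comput. 40 (2002) 41--63.

\bibitem{CN} M. Conder, R. Nedela, Symmetric cubic graphs of small girth, J. Combin. Theory Ser. B 97 (2007) 757--768.

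\bibitem{Atlas} J.H. Conway, R.T. Curtis, S.P. Norton, R.A. Parker, R.A. Wilson, Atlas of Finite Groups, Clarendon Press, Oxford, 1985.

\bibitem{DM} D.\v Z. Djokovi\'c, G.L. Miller, Regular groups of automorphisms of cubic graphs, J. Combin. Theory Ser. B 29 (1980) 195--230.

\bibitem{FLZ} Y.-Q. Feng, C.H. Li, J.-X. Zhou, Symmetric cubic graphs with solvable automorphism groups, European J. Combin. 45 (2015) 1--11.

\bibitem{FK} B. Frelih, K. Kutnar, Classification of cubic symmetric tetracirculants and pentacirculants, European J. Combin. 34 (2013) 169--194.

\bibitem{HB} J.D. Horton, I.Z. Bouwer, Symmetric Y-graphs and H-graphs, J. Combin. Theory Ser. B 53 (1991) 114--129.

\bibitem{Is} I.M. Isaacs, Finite Group Theory, Amer. Math. Soc., Providence, 2008.

\bibitem{KKMW} I. Kov\'acs, K. Kutnar, D. Maru\v si\v c, S. Wilson, Classification of cubic symmetric tricirculants, Electron. J. Combin. 19(2) (2012) \#P24.

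\bibitem{Lor} P. Lorimer, Vertex-transitive graphs: symmetric graphs of prime valency, J. Graph Theory 8 (1984) 55--68.

\bibitem{PSV} P. Poto\v cnik, P. Spiga, G. Verret, Cubic vertex-transitive graphs on up to 1280 vertices, J. Symbolic Comput. 50 (2013) 465--477.

\bibitem{PT} P. Poto\v cnik, M. Toledo, Classification of cubic vertex-transitive tricirculants, Ars Math. Contemp. 18 (2020) 1--31.

\bibitem{PX} C.E. Praeger, M.-Y. Xu, A characterization of a class of symmetric graphs of twice prime valency, European J. Combin. 10 (1989) 91--102.

\bibitem{ZZ17} M.-M. Zhang, J.-X. Zhou, Trivalent vertex-transitive bi-dihedrants, Discrete Math. 340 (2017) 1757--1772.

\bibitem{ZZ} M.-M. Zhang, J.-X. Zhou, Trivalent dihedrants and bi-dihedrants, arXiv:1906.09367 (2019).

\bibitem{ZF} J.-X. Zhou, Y.-Q. Feng, Cubic bi-Cayley graphs over abelian groups, European J. Combin. 36 (2014) 679--693.

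\end{thebibliography}

\end{document}
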